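\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Sol}{\mathcal S}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\cyl}{cyl}

\calclayout
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Boundary Harnack inequalities by finite differences]
{A finite-difference proof of the boundary Harnack inequality for Kolmogorov
equations in asymptotically cylindrical Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K65, 35H20; Secondary 35K70, 35B65}
\keywords{Kolmogorov equation, boundary Harnack inequality, backward Harnack
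inequality, intrinsic Lipschitz domain, finite differences.}

\begin{abstract}
We give a short, direct proof of Nystr\"om's boundary Harnack inequality for
\[
 \K u=\Delta_xu+x\cdot\nabla_yu-\partial_tu=0
\]
in intrinsic Lipschitz domains \(\{x_m>\psi\}\) for which the
\(C^{0,1/3}\) seminorm of \(\psi\) in the variable \(y_m\) is small. The
only inputs are the maximum principle, the interior regularity and Harnack
estimates, and Kolmogorov's fundamental solution.

The main step is that a finite difference of high order in \(y_m\) of a
solution is small up to the boundary. The value at a point is therefore
controlled by finitely many values further along its \(y_m\)-fibre, and
Harnack chains from the backward reference point reach those values. This
replaces the compactness and global rigidity arguments of the original proof.
It also shows that the smallness threshold and the H\"older exponent depend
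only on the dimension and the Lipschitz constant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The operator
\[
 \K=\Delta_x+x\cdot\nabla_y-\partial_t,
 \qquad (x,y,t)\in\R^m\times\R^m\times\R,
\]
describes diffusion in a velocity \(x\) coupled with transport in a position
\(y\). Kolmogorov \cite{Kol} computed its fundamental solution, and it is
hypoelliptic \cite{Hor}. We study non-negative solutions of \(\K u=0\) in a
domain
\[
 \Omega=\{x_m>\psi(x',y',y_m,t)\}
\]
that vanish on a piece of the boundary. Here \(\psi\) is Lipschitz in the
geometry of \(\K\), in which \(x\), \(t\) and \(y\) scale like \(r\),
\(r^2\) and \(r^3\).

A boundary Harnack inequality says that the quotient of two such solutions is
bounded and H\"older continuous up to the boundary. For parabolic equations,
the H\"older continuity rests on a backward Harnack inequality
\cite{FGS,FSY}. This bounds a solution on a ball of radius \(r\) by its value
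at an \emph{earlier} reference point \(A^-_r\). For \(\K\), the variable
\(y_m\) stands in the way of the usual proof. In the half-space \(\{x_m>0\}\),
for instance, \(y_m\) increases along every Harnack chain, so chains that
start at \(A_r^-\) miss a large part of the past.

Nystr\"om and Polidoro \cite{NP} proved the boundary Harnack inequality for
cylindrical domains, that is, for \(\psi\) independent of \(y_m\).
Litsg{\aa}rd and Nystr\"om \cite{LN} treated rough coefficients in the same
domains. Recently Nystr\"om \cite{Nys} showed that it suffices for the
\(C^{0,1/3}\) seminorm of \(\psi\) in \(y_m\), called the cylindrical defect,
to be small. His proof is by contradiction. Compactness and the theorem of
\cite{NP} reduce the problem to a rigidity statement for solutions of
polynomial growth in an unbounded cylindrical domain. That statement is
proved through Green function and boundary energy estimates, a dimension
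count of Colding--Minicozzi type, and the Jordan form of the translation group
in \(y_m\). We know of no other proof of the theorem.

In this paper we prove the theorem without these tools. The argument turns on
one inequality between two scales. If the defect is small, then
\begin{equation}
\label{eq:intro}
 \sup_{B_r}u\le C\,u(A^-_r)+K^{-\nu-1}\sup_{B_{Kr}}u .
\end{equation}
Here \(K\) is a large constant, and \(\nu\) is the exponent in the Harnack
chain estimate \(u(A^-_{Kr})\le C_0K^\nu u(A^-_r)\). Dividing
\eqref{eq:intro} by \(u(A_r^-)\) shows that the ratio
\(b(r)=\sup_{B_r}u/u(A_r^-)\) satisfies \(b(r)\le C+\frac12b(Kr)\). So
\(b\) is bounded at small scales, which is the backward Harnack inequality.

We prove \eqref{eq:intro} in three steps. First, the maximum principle bounds
\(\sup_{B_r}u\), up to a small error, by a value \(u(Z)\) at a time before
that of \(A^-_r\). Second, a difference of \(u\) in \(y_m\) is again a
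solution, except in a thin boundary layer where it is small. The H\"older
estimate can thus be applied \(k\) times, and it makes the \(k\)-th difference
smaller than any prescribed power of \(1/K\) when \(k\) is large. Expanding
this difference bounds \(u(Z)\) by \(k\) values of \(u\) at points with much
larger \(y_m\). Third, an explicit Harnack chain bounds those values by
\(Cu(A^-_r)\).

All estimates hold around an arbitrary point of \(\overline\Omega\), so one
oscillation argument covers both interior and boundary points. The result is
slightly stronger than that of \cite{Nys}. There the admissible defect and the
H\"older exponent depend on the ratio \(H\) of the forward and backward
reference values at the outer scale. Here they do not, and the remaining
constants are polynomial in \(H\).

\subsection{Related work}

We use no boundary estimate from the literature, but several of the ideas are
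borrowed. From \cite{Nys} we take the observation that a half-line of each
earlier \(y_m\)-fibre is accessible from \(A^-_r\)
\cite[Lemma~5.1]{Nys}, and the plan of reaching the rest of the fibre through
regularity in \(y_m\) and then moving forward in time with a barrier.
Balancing polynomial growth against the rapidly decaying influence of a
distant lateral boundary is the method of Fabes, Safonov and Yuan \cite{FSY}.
Iterating a H\"older estimate on tangential increments is a familiar way to
prove Liouville theorems in a half-space; see \cite[Section~4]{RS} and
\cite[Theorem~4.11]{DRSV}. Our contribution is to use this iteration at a
finite scale, in a domain that is only approximately invariant, to obtain
\eqref{eq:intro}.

The estimates of Section~\ref{sec:local} are known in substance, and we prove
them to keep the paper self-contained. The chains along dilation orbits and
the Carleson estimate are due to Cinti, Nystr\"om and Polidoro
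\cite{CNP12,CNP13}, and the proof of the latter is a form of the classical
argument in \cite{CFMS}. For boundary decay and weak comparison see
\cite[Theorem~3.2 and Lemma~9.1]{LN}. Our proof of weak comparison is the
iteration of De Silva and Savin \cite{DS1,DS2}, carried over to \(\K\).

The theorem is applied to the Kolmogorov obstacle problem in \cite{Nys2}.
Jeon, Kim and Oh \cite{JKO} study that problem under a cone condition, which
makes the balance of reference values automatic for their quotients. Kim and
Weidner \cite{KW} prove boundary Harnack estimates for the different problem
in which the boundary constrains the position \(y\).

\subsection{Organization of the paper}

Section~\ref{sec:geometry} fixes the notation and lists the interior facts
that we use. The results are stated in Section~\ref{sec:results}.
Section~\ref{sec:local} contains the estimates that hold in every intrinsic
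Lipschitz domain. In Section~\ref{sec:differences} we prove \eqref{eq:intro},
and in Section~\ref{sec:oscillation} we deduce the main theorem.
Section~\ref{sec:conclusion} contains two remarks.

\section{Geometric setting}
\label{sec:geometry}

We follow the setting of \cite{Nys}. Let \(m\ge1\) and \(M\ge1\), and write
\(x=(x',x_m)\), \(y=(y',y_m)\). Fix any two positive numbers \(\Lambda\) and
\(c_M\), depending only on \(m\) and \(M\), such that
\begin{equation}
\label{eq:Lambda}
 M(1+\Lambda^{1/3})\le\Lambda/4,\qquad c_M\ge\Lambda .
\end{equation}
The values chosen in \cite{Nys} are allowed. Note that \eqref{eq:Lambda}
implies \(\Lambda\ge8M^{3/2}\ge8\). A constant is \emph{structural} if it
depends only on \(m\) and \(M\). The letters \(C\ge1\) and \(c\in(0,1)\)
denote structural constants that may vary between occurrences. A subscript
such as the one in \(C_k\) indicates dependence on one more parameter.

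\subsection{The group structure}

Solutions of \(\K u=0\) are preserved by the dilations
\(\delta_r(x,y,t)=(rx,r^3y,r^2t)\) and by left translations in the group
\[
 (\tilde x,\tilde y,\tilde t)\circ(x,y,t)
 =(\tilde x+x,\ \tilde y+y-t\tilde x,\ \tilde t+t).
\]
If \(\widetilde P^{-1}\circ P=(x,y,t)\), the quasi-distance is
\(d_\K(P,\widetilde P)=|x|+|y|^{1/3}+|t|^{1/2}\). The results are stated in
the boxes \(Q_{M,r}(P)=P\circ Q_{M,r}\), where
\[
 Q_{M,r}=\bigl\{|x_i|<r\ (i<m),\ |x_m|<c_Mr,\
 |y_i|<c_Mr^3\ (i\le m),\ |t|<2r^2\bigr\}.
\]
In the proofs we use the closed balls
\[
 B_r(P)=\{P\circ Z:\|Z\|\le r\},\qquad
 \|(x,y,t)\|=\max\{|x|,|y|^{1/3},|t|^{1/2}\},
\]
and write \(B_r=B_r(0)\). Since \(a^3+b^3+ab^2\le(a+b)^3\) for \(a,b\ge0\),
we have \(\|P\circ Z\|\le\|P\|+\|Z\|\). Hence \(B_s(Z)\subset B_{r+s}(P)\)
whenever \(Z\in B_r(P)\).

Let \(\e=(0,e_m,0)\) be the unit vector in the \(y_m\)-direction. Then
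\(Z+s\e=Z\circ(s\e)=(s\e)\circ Z\) and \(\|s\e\|=|s|^{1/3}\).

\subsection{Intrinsic graph domains}

Throughout, \(\psi:\R^{2m}\to\R\) is continuous and \emph{intrinsic Lipschitz
with constant \(M\)}. This means that, for all \(z=(x',y,t)\) and
\(\tilde z=(\tilde x',\tilde y,\tilde t)\),
\begin{align*}
 |\psi(z)-\psi(\tilde z)|\le M\bigl(&|x'-\tilde x'|
 +|y'-\tilde y'+(t-\tilde t)\tilde x'|^{1/3}\\
 &+|y_m-\tilde y_m+(t-\tilde t)\psi(\tilde z)|^{1/3}
 +|t-\tilde t|^{1/2}\bigr).
\end{align*}
The \emph{height} of a point is \(h(x,y,t)=x_m-\psi(x',y,t)\). The domain is
\(\Omega=\{h>0\}\), and \(\overline\Omega=\{h\ge0\}\).

\begin{lemma}
\label{lem:height}
For all points \(P\) and \(Z=(x,y,t)\),
\begin{equation}
\label{eq:height}
 |h(P\circ Z)-h(P)-x_m|\le\tfrac13|h(P)|+\mu(Z),
\end{equation}
where
\(\mu(Z)=M\bigl(|x'|+|y'|^{1/3}+|y_m|^{1/3}+|t|^{1/2}\bigr)
+\tfrac23M^{3/2}|t|^{1/2}\).
\end{lemma}

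\begin{proof}
By the Lipschitz condition, the left side is at most
\[
 M\bigl(|x'|+|y'|^{1/3}+|y_m-t\,h(P)|^{1/3}+|t|^{1/2}\bigr).
\]
Young's inequality gives
\(M|t\,h(P)|^{1/3}\le\frac13|h(P)|+\frac23M^{3/2}|t|^{1/2}\).
\end{proof}

In particular,
\begin{equation}
\label{eq:whitney}
 h\ge\tfrac12h(P)\quad\text{on }B_{c\,h(P)}(P),\qquad P\in\Omega .
\end{equation}
The \emph{cylindrical defect} on a set \(E\) is
\[
 \cyl(E)=\sup\Bigl\{\frac{|h(Z+s\e)-h(Z)|}{|s|^{1/3}}:
 Z,\ Z+s\e\in E,\ s\ne0\Bigr\}.
\]
The number \(\cyl(Q_{M,2r}(P_0))\) is denoted by
\(\cyl_{2,P_0,r}(\psi)\) in \cite{Nys}.

From now on the Lipschitz condition is used only through \eqref{eq:height}.
For any \(P\) and \(r>0\), the rescaled height
\(Z\mapsto r^{-1}h(P\circ\delta_rZ)\) again satisfies \eqref{eq:height}, and
it has the same defect on corresponding sets. We may therefore normalize any
centre to \(0\) and any radius to \(1\), even if the centre is not on the
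boundary.

\subsection{Solutions and interior estimates}

Weak solutions are smooth by hypoellipticity, so all solutions below are
classical. We write \(u\in\Sol(E)\) if, in some open set \(G\supset E\), the
function \(u\) is continuous, vanishes on \(G\setminus\Omega\), and solves
\(\K u=0\) in \(G\cap\Omega\). Bounds and sign conditions on such a function
refer to \(E\) only. We use four classical facts.

\smallskip
\noindent\emph{Maximum principle.} Let \(G\) be bounded and open, let
\(w\in C(\overline G)\) be a solution in \(G\), and let \(P\in G\) have time
coordinate \(t_0\). Then \(w(P)\le\max_{\partial G\cap\{t\le t_0\}}w\).
Indeed, for \(\epsilon>0\) we have \(\K(w-\epsilon t)>0\), so the maximum of
\(w-\epsilon t\) over \(\overline G\cap\{t\le t_0\}\) is not attained in
\(G\).

\smallskip
\noindent\emph{Interior regularity} \cite{Hor}. If \(w\in C(B_R(P))\) is a
solution in the interior of the ball, then
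\begin{equation}
\label{eq:interior}
 \osc_{B_r(P)}w\le C\,\frac rR\,\sup_{B_R(P)}|w|,\qquad 0<r\le R .
\end{equation}
This is the rescaled form of the hypoelliptic bound
\(\sup_{B_{1/2}}|\nabla_{x,y,t}w|\le C\sup_{B_1}|w|\).

\smallskip
\noindent\emph{Interior Harnack inequality.} There are
\(\vartheta,\varepsilon_0\in(0,1)\), depending only on \(m\), such that every
non-negative solution in \(B_1\) satisfies
\begin{equation}
\label{eq:harnack}
 \sup_{B_{\varepsilon_0}((0,0,-\vartheta))}u
 \le C\inf_{B_{\varepsilon_0}}u .
\end{equation}
The Harnack inequality for \(\K\) is classical; see \cite{GL}. The form
\eqref{eq:harnack} is \cite[Theorem~4]{GIMV}, after the reflection
\(y\mapsto-y\) and a shift in time.

\smallskip
\noindent\emph{Fundamental solution} \cite{Kol}. The function
\[
 \Gamma(x,y,t)=t^{-2m}
 \exp\Bigl(-\frac{|x|^2}{4t}-\frac{3|y+tx/2|^2}{t^3}\Bigr),\qquad t>0,
\]
extended by zero to \(t\le0\), is a smooth solution in
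\(\R^{2m+1}\setminus\{0\}\). It is homogeneous of degree \(-4m\) under
\(\delta_r\), so it tends to zero at infinity.

\subsection{Reference points}

Set
\[
 A^\pm_r=\bigl(\Lambda re_m,\ \mp\tfrac23\Lambda r^3e_m,\ \pm r^2\bigr),
 \qquad A_r=(\Lambda re_m,0,0),
\]
and let \(A_r^\pm(P)=P\circ A_r^\pm\) and \(A_r(P)=P\circ A_r\). Note that
\(\|A_r^\pm\|=\Lambda r\). By \eqref{eq:Lambda},
\begin{equation}
\label{eq:mu}
 \mu(x,y,t)\le\Lambda r/3
 \quad\text{if }x'=y'=0,\ |y_m|\le\Lambda r^3,\ |t|\le r^2 .
\end{equation}
Together with \eqref{eq:height}, this gives
\begin{equation}
\label{eq:refheight}
 h(A^\pm_r(P))\ge\tfrac23\Lambda r\ge4r,\qquad P\in\overline\Omega,\ r>0 .
\end{equation}

\section{Main results}
\label{sec:results}

\subsection{The perturbative boundary Harnack inequality}

The case \(r=1\) of the following theorem contains
\cite[Theorem~3.1]{Nys}.

\begin{theorem}
\label{thm:main}
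There are constants \(\eta_0,\kappa,\sigma\in(0,1)\) and \(C\ge1\), depending
only on \(m\) and \(M\), with the following property. Let
\(P_0\in\partial\Omega\), \(r>0\) and \(H\ge1\), and assume that
\begin{equation}
\label{eq:small}
 \cyl(Q_{M,2r}(P_0))\le\eta_0 .
\end{equation}
Let \(u,v\) be non-negative solutions in \(\Omega\cap Q_{M,2r}(P_0)\) that
vanish continuously on \(\partial\Omega\cap Q_{M,2r}(P_0)\). Suppose that both
are positive at \(A_r^\pm(P_0)\) and that
\begin{equation}
\label{eq:H}
 H^{-1}\le\frac{w(A^+_r(P_0))}{w(A^-_r(P_0))}\le H
 \qquad\text{for }w=u,v .
\end{equation}
Then \(u\) and \(v\) are positive at \(A_r(P_0)\) and in
\(\Omega\cap Q_{M,\kappa r}(P_0)\). The normalized quotient
\[
 q=\frac vu\cdot\frac{u(A_r(P_0))}{v(A_r(P_0))}
\]
satisfies, for all \(P,\widetilde P\in\Omega\cap Q_{M,\kappa r}(P_0)\),
\begin{gather}
\label{eq:comparable}
 (CH^2)^{-1}\le q(P)\le CH^2,\\
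\label{eq:holder}
 |q(P)-q(\widetilde P)|
 \le CH^4\Bigl(\frac{d_\K(P,\widetilde P)}r\Bigr)^\sigma .
\end{gather}
\end{theorem}

\subsection{Asymptotically cylindrical domains}

The other main results of \cite{Nys}, namely Theorems~3.2 and~3.3 and
Corollary~3.1 there, follow at once. Define the cylindrical modulus
\[
 \eta_\psi(r)=\sup\bigl\{|s|^{-1/3}|h(Z+s\e)-h(Z)|:
 Z\in\R^{2m+1},\ 0<|s|\le r^3\bigr\}.
\]

\begin{corollary}
\label{cor:main}
In Theorem~\ref{thm:main}, hypothesis \eqref{eq:small} may be replaced by
either of the following.
\begin{enumerate}
\item[(i)] \(\eta_\psi\bigl((16c_M)^{1/3}r\bigr)\le\eta_0\). If
\(\eta_\psi(0+)=0\), this holds for all small \(r\).
\item[(ii)] \(\psi\) is H\"older continuous in \(y_m\) with exponent
\(\alpha\in(1/3,1]\) and constant \(L\), uniformly in the other variables,
and \((16c_M)^{\alpha-1/3}Lr^{3\alpha-1}\le\eta_0\).
\end{enumerate}
In all cases, \eqref{eq:holder} also holds for \(\log q\), with \(H^6\) in
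place of \(H^4\).
\end{corollary}

\begin{proof}
If \(Z\) and \(Z+s\e\) belong to \(Q_{M,2r}(P_0)\), then \(|s|\le16c_Mr^3\).
Hence each of (i) and (ii) implies \eqref{eq:small}. By
\eqref{eq:comparable}, the logarithm has Lipschitz constant at most \(CH^2\)
on the range of \(q\).
\end{proof}

\section{Local estimates in intrinsic Lipschitz domains}
\label{sec:local}

No assumption on the cylindrical defect is made in this section.

\subsection{Harnack chains}

A \(C^1\) curve \(\gamma(\tau)=(x(\tau),y(\tau),t_0-\tau)\) is
\emph{admissible} if \(\dot y=x\). Left translations preserve admissibility,
and so do dilations after reparametrization. Along an admissible curve,
\begin{equation}
\label{eq:increment}
 \gamma(\tau_1)^{-1}\circ\gamma(\tau_2)
 =\Bigl(x(\tau_2)-x(\tau_1),\
 \int_{\tau_1}^{\tau_2}\bigl(x(\tau)-x(\tau_1)\bigr)\,d\tau,\
 \tau_1-\tau_2\Bigr).
\end{equation}
The \emph{standard curve} from \((x^0,y^0,t_0)\) to \((x^1,y^1,t_0-1)\) is
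the admissible curve given by
\begin{equation}
\label{eq:standard}
 x(\tau)=(1-\tau)x^0+\tau x^1
 +6\tau(1-\tau)\Bigl(y^1-y^0-\frac{x^0+x^1}2\Bigr),\qquad 0\le\tau\le1 .
\end{equation}

\begin{lemma}
\label{lem:curve}
Let \(J\ge1\), and let \(\gamma:[0,T]\to\Omega\) be admissible with
\[
 r^2/2\le T\le r^2,\qquad |\dot x|\le J/r,\qquad h(\gamma)\ge r .
\]
If \(u\) is a non-negative solution in
\(\Omega\cap\bigcup_\tau B_r(\gamma(\tau))\), then
\[
 \sup_{B_{\varepsilon r}(\gamma(T))}u
 \le C_J\inf_{B_{\varepsilon r}(\gamma(0))}u,
 \qquad\text{where }\varepsilon=\varepsilon(m,M,J)>0 .
\]
\end{lemma}

\begin{proof}
Take \(r=1\). Divide \([0,T]\) into \(n\) intervals of length \(s=T/n\), and
put \(\rho=(s/\vartheta)^{1/2}\). By \eqref{eq:increment},
\[
 \delta_{1/\rho}\bigl(\gamma(\tau)^{-1}\circ\gamma(\tau+s)\bigr)
 =(\xi,\zeta,-\vartheta),\qquad |\xi|,|\zeta|\le J\sqrt s .
\]
Fix \(n=n(m,M,J)\) so large that this point lies in
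\(B_{\varepsilon_0/2}((0,0,-\vartheta))\), that \(\rho\le1\), and that
\(B_\rho(\gamma(\tau))\subset\Omega\); the last is possible by
\eqref{eq:whitney}. Then \eqref{eq:harnack} gives
\[
 \sup_{B_{\varepsilon_0\rho/2}(\gamma(\tau+s))}u
 \le C\inf_{B_{\varepsilon_0\rho/2}(\gamma(\tau))}u .
\]
Combine these \(n\) inequalities, and note that \(\rho\ge(2n)^{-1/2}\).
\end{proof}

Let \(Z\in\overline\Omega\) and \(s>0\). The two arcs
\(\{A^\pm_\rho(Z):s/2\le\rho\le s\}\), run in the direction of decreasing
time, are admissible. By \eqref{eq:refheight}, Lemma~\ref{lem:curve} applies
to them with \(r=s\) and \(J=\Lambda\). Thus
\begin{equation}
\label{eq:dyadic}
 \sup_{B_{\varepsilon s}(A^-_s(Z))}u\le Cu(A^-_{s/2}(Z)),
 \qquad
 u(A^+_{s/2}(Z))\le C\inf_{B_{\varepsilon s}(A^+_s(Z))}u,
\end{equation}
provided \(u\) is a non-negative solution in the part of \(\Omega\) covered
by the balls of radius \(s\) centred on the arcs.

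\begin{lemma}
\label{lem:chain}
There are structural constants \(\nu>0\), \(c_0\in(0,1)\) and \(C_0\ge1\)
such that the following holds. Let \(P\in\overline\Omega\), and let \(u\) be
a non-negative solution in \(\Omega\cap B_{2\Lambda r}(P)\). If
\(Z\in B_{c_0r}(P)\), \(0<\rho\le r\) and \(h(Z)\ge\rho\), then
\[
 u(A^-_r(P))\le C_0(r/\rho)^\nu u(Z),
 \qquad
 u(Z)\le C_0(r/\rho)^\nu u(A^+_r(P)).
\]
\end{lemma}

\begin{proof}
Take \(P=0\) and \(r=1\). By continuity of the group law, we can fix \(c_0\)
so that \(A_1^\pm\in B_\varepsilon(A^\pm_1(Z))\) for all \(Z\in B_{c_0}\),
with \(\varepsilon\) as in \eqref{eq:dyadic}. Choose \(s=2^{-n}\) with
\(c\rho/2<s\le c\rho\), where \(c\) is small. Applying \eqref{eq:dyadic} at
the scales \(1,\frac12,\dots,2s\), we obtain
\[
 u(A_1^-)\le C^nu(A^-_s(Z)),\qquad u(A_s^+(Z))\le C^nu(A_1^+).
\]
Now take the standard curves from \(A_1^+\) to \(0\) and from \(0\) to
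\(A_1^-\), dilate them by \(\delta_s\), and translate them by \(Z\). The
resulting curves lie in \(B_{Cs}(Z)\). If \(c\) is small, then
\(h\ge\rho/2\ge s\) on this ball, by \eqref{eq:whitney}. So
Lemma~\ref{lem:curve} gives \(u(A_s^-(Z))\le Cu(Z)\) and
\(u(Z)\le Cu(A_s^+(Z))\). All the balls used lie in \(B_{2\Lambda}\), and
\(C^{n+1}\le C_0\rho^{-\nu}\) for suitable \(C_0\) and \(\nu\).
\end{proof}

\subsection{Boundary decay}

\begin{lemma}
\label{lem:decay}
There is a structural \(\beta\in(0,1)\) such that the following holds. Let
\(0<r\le R\) and \(h(P)\le r\). Let \(w\in C(B_R(P))\) be non-positive
outside \(\Omega\), and suppose that \(\K w=0\) in the interior of
\(B_R(P)\cap\{w>0\}\). Then
\[
 \sup_{B_r(P)}w^+\le C(r/R)^\beta\sup_{B_R(P)}w^+ .
\]
\end{lemma}

\begin{proof}
The hypothesis \(h(P)\le r\) persists when \(r\) increases. By iteration and
scaling, it therefore suffices to find structural \(R>1\) and \(a>0\) such
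that, for \(P=0\) and \(r=1\), the bound \(w\le1\) on \(B_R\) implies
\(w\le1-a\) on \(B_1\).

By \eqref{eq:height}, \(h(Z)\le\frac43+x_m+\mu(Z)\), and \(\mu\) does not
involve \(x_m\). So for a large structural \(p\), the closed Euclidean unit
ball about \(Z_0=(-pe_m,0,-2)\) is disjoint from \(\overline\Omega\). Let
\(g(Z)=c\,\Gamma(Z_0^{-1}\circ Z)\), with \(c\) so small that \(g\le1\)
outside that ball. Put \(2a=\min_{B_1}g>0\), and choose \(R>1\) such that
\(g\le a\) on \(\partial B_R\).

Let \(G\) be the interior of \(B_R\cap\{w>0\}\), so that \(G\subset\Omega\).
At a point of \(\partial G\) we have either \(w=0\) and \(g\le1\), or
\(w\le1\) and \(g\le a\). The maximum principle gives \(w+g\le1+a\) in \(G\).
Hence \(w\le1-a\) on \(B_1\).
\end{proof}

We shall need a H\"older estimate that allows an error in a boundary layer.

\begin{corollary}
\label{cor:layer}
Let \(0<\lambda\le r\le R\) and \(\epsilon\ge0\), and let \(P\) be any point.
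Suppose that \(w\in C(B_R(P))\) is a solution in the interior of
\(B_R(P)\cap\{h>\lambda\}\), and that \(|w|\le\epsilon\) on
\(B_R(P)\cap\{h\le\lambda\}\). Then
\[
 \osc_{B_r(P)}w\le C(r/R)^\beta\sup_{B_R(P)}|w|+C\epsilon .
\]
\end{corollary}

\begin{proof}
Let \(\rho=\min\{R,\max\{r,h(P)\}\}\). Then
\[
 \sup_{B_\rho(P)}|w|\le C(\rho/R)^\beta\sup_{B_R(P)}|w|+\epsilon .
\]
This is trivial if \(\rho=R\), and otherwise it is Lemma~\ref{lem:decay}
applied to \(\pm w-\epsilon\). If \(\rho/r\) is at most a large structural
constant, we are done. If not, then \(h(P)\ge\rho\), and
\eqref{eq:whitney} gives \(h\ge\rho/2>\lambda\) on \(B_{c\rho}(P)\), where
\(c\rho\ge r\). Now \eqref{eq:interior} yields
\(\osc_{B_r(P)}w\le C(r/\rho)^\beta\sup_{B_\rho(P)}|w|\), and the claim
follows.
\end{proof}

\subsection{The Carleson estimate and weak comparison}

\begin{lemma}
\label{lem:carleson}
If \(P\in\overline\Omega\) and \(0\le u\in\Sol(B_{2\Lambda r}(P))\), then
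\(u\le Cu(A^+_r(P))\) on \(B_{c_0r/2}(P)\).
\end{lemma}

\begin{proof}
Take \(P=0\) and \(r=1\). Let \(Z\) maximize \((c_0-\|Z\|)^\nu u(Z)\) over
\(B_{c_0}\). It suffices to bound this maximum by \(Cu(A_1^+)\), and we may
assume that it is positive. Then \(Z\in\Omega\) and
\(\rho=(c_0-\|Z\|)/2>0\). By maximality, \(u\le2^\nu u(Z)\) on
\(B_\rho(Z)\). If \(h(Z)\le\rho\), then Lemma~\ref{lem:decay} gives
\[
 u(Z)\le C\bigl(h(Z)/\rho\bigr)^\beta\,2^\nu u(Z).
\]
So \(h(Z)\ge c\rho\) in every case, and Lemma~\ref{lem:chain} gives
\((2\rho)^\nu u(Z)\le Cu(A_1^+)\).
\end{proof}

\begin{lemma}
\label{lem:comparison}
Let \(P\in\overline\Omega\), and let \(u,w\in\Sol(B_{2\Lambda r}(P))\) be
non-negative. Then
\[
 w(A^-_r(P))\,u(Z)\le C\,w(Z)\sup_{B_r(P)}u,
 \qquad Z\in B_{c_0r/2}(P).
\]
\end{lemma}

\begin{proof}
We follow \cite{DS1}. Put \(N=2C_0\), and let \(\lambda\le1/(4\Lambda)\) be a
small structural constant. Let \(W\in\Omega\) and \(a,s>0\). We claim that
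\(f(W)>0\) for every \(f\in\Sol(B_s(W))\) such that
\begin{equation}
\label{eq:DS}
 f\ge-a\ \text{ on }B_s(W),\qquad
 f\ge Na\ \text{ on }B_s(W)\cap\{h\ge\lambda s\}.
\end{equation}
It suffices to show that \eqref{eq:DS} remains true with \((s/2,a/N)\) in
place of \((s,a)\), because \(h(W)\ge\lambda s\) after finitely many such
steps. Only points \(Z\in B_{s/2}(W)\) with \(0<h(Z)<\lambda s\) need to be
checked. For these, Lemma~\ref{lem:decay} applied to \(-f\) in
\(B_{s/2}(Z)\) gives
\[
 f(Z)\ge-C(2\lambda)^\beta a\ge-a/N
\]
if \(\lambda\) is small. Suppose in addition that \(h(Z)\ge\lambda s/2\). We
have \(B_{2\Lambda h(Z)}(Z)\subset B_s(W)\), and by \eqref{eq:refheight} the
point \(A^-_{h(Z)}(Z)\) has height at least \(\lambda s\). Apply
Lemma~\ref{lem:chain} to \(f+a\), with centre \(Z\) and \(r=\rho=h(Z)\). It
gives \(f(Z)+a\ge Na/C_0=2a\), that is, \(f(Z)\ge N(a/N)\). This proves the
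claim.

Now take \(P=0\) and \(r=1\). We may assume that \(w(A_1^-)\) and
\(\sup_{B_1}u\) are positive, and we normalize both to be \(1\). Let
\(s=c_0/2\) and \(W\in\Omega\cap B_s\), so that \(B_s(W)\subset B_{c_0}\). By
Lemma~\ref{lem:chain}, \(w\ge c\) on \(B_s(W)\cap\{h\ge\lambda s\}\). Hence
\(f=(N+1)c^{-1}w-u\) satisfies \eqref{eq:DS} with \(a=1\), and the claim
gives \(u(W)\le Cw(W)\).
\end{proof}

\section{Finite differences and the two-scale inequality}
\label{sec:differences}

\subsection{Differences along the fibres}

The cylindrical defect enters the proof only through the next lemma.

\begin{lemma}
\label{lem:differences}
Let \(k\ge1\) be an integer, and let \(\ell,\eta\in(0,\frac1{8k}]\). Put
\(Df(Z)=f(Z+\ell^3\e)-f(Z)\). If \(\cyl(B_1)\le\eta\), \(u\in\Sol(B_1)\) and
\(|u|\le1\), then
\[
 |D^ku|\le C_k\bigl(\ell^{k\beta}+\eta^\beta\bigr)
 \qquad\text{on }B_{1/8}.
\]
\end{lemma}

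\begin{proof}
Put \(\lambda=k\eta\ell\), so that \(\lambda\le\ell\) and
\(2\lambda\le\eta\). Let \(Z\in B_{1/4}\) and \(0\le j\le k\). The points
\(Z+i\ell^3\e\), \(0\le i\le k\), lie in \(B_{1/2}\), and their heights
differ from \(h(Z)\) by at most \(\lambda\).

If \(h(Z)>\lambda\), all these points lie in \(\Omega\). Since \(\K\) commutes
with translations in \(y_m\), the function \(D^ju\) is a solution near \(Z\).
If \(h(Z)\le\lambda\), all these points have height at most \(\eta\).
Lemma~\ref{lem:decay}, applied to \(\pm u\) with radii \(\eta\) and
\(\frac12\), gives \(|u|\le C\eta^\beta\) at each of them. Hence
\(|D^ju(Z)|\le2^kC\eta^\beta\).

Thus Corollary~\ref{cor:layer} applies to \(D^ju\) in balls contained in
\(B_{1/4}\), with \(\epsilon=2^kC\eta^\beta\). Let \(a_j\) be the maximum of
\(|D^ju|\) on \(B_{1/4-j/(8k)}\). For \(j<k\) and
\(Z\in B_{1/4-(j+1)/(8k)}\), the corollary with radii \(\ell\) and
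\(\frac1{8k}\) gives
\[
 |D^{j+1}u(Z)|\le\osc_{B_\ell(Z)}D^ju
 \le C_k\bigl(\ell^\beta a_j+\eta^\beta\bigr).
\]
So \(a_{j+1}\le C_k(\ell^\beta a_j+\eta^\beta)\). Since \(a_0\le1\), the
lemma follows after \(k\) steps.
\end{proof}

\subsection{Reaching the far part of a fibre}

\begin{lemma}
\label{lem:far}
There is a structural \(s_0\) such that the following holds. Let
\(0\in\overline\Omega\), \(s\ge s_0\) and \(0\le u\in\Sol(B_{3s})\). If
\(Z=(\bar x,\bar y,-3)\) and \(|\bar x|+|\bar y|\le\sqrt s\), then
\[
 u(Z+s\e)\le C_s\,u(A_1^-).
\]
\end{lemma}

\begin{proof}
We may assume that \(Z+s\e\in\Omega\), since otherwise the left side is zero.
For large \(s\) we have \(B_{2\Lambda}(Z+s\e)\subset B_{3s}\). So
Lemma~\ref{lem:carleson} gives \(u(Z+s\e)\le Cu(W)\), where
\[
 W=A_1^+(Z+s\e)
 =\bigl(\bar x+\Lambda e_m,\ \bar y-\bar x+(s-\tfrac23\Lambda)e_m,\ -2\bigr).
\]
Let \(\gamma\) be the standard curve from \(A_1^-\) to \(W\). By
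\eqref{eq:standard},
\[
 x(\tau)=6s\tau(1-\tau)e_m+p(\tau),\qquad |p|+|\dot p|\le C\sqrt s .
\]
For large \(s\) we have \(|\dot x|\le7s\) and \(\|\gamma\|\le2s\). If we show
that \(h(\gamma)\ge1\), then Lemma~\ref{lem:curve} gives
\(u(W)\le C_su(A_1^-)\), and the proof is complete.

Fix \(\tau\) and put \(a=\min\{\tau,1-\tau\}\). Let \(E\) be an endpoint of
\(\gamma\) that is nearest in time, so that \(h(E)\ge4\) by
\eqref{eq:refheight}. By \eqref{eq:increment},
\(\gamma(\tau)=E\circ(\xi,\zeta,\pm a)\), where
\[
 \xi_m\ge(3s-C\sqrt s\,)a,\qquad |\xi'|\le C\sqrt s\,a,
 \qquad|\zeta|\le7sa^2 .
\]
Since \((sa^2)^{1/3}=(sa)^{2/3}s^{-1/3}\) and
\(a^{1/2}=(sa)^{1/2}s^{-1/2}\), Young's inequality gives
\[
 \mu(\xi,\zeta,\pm a)\le C\bigl(\sqrt s\,a+(sa^2)^{1/3}+a^{1/2}\bigr)
 \le(s+C\sqrt s\,)a+C/s .
\]
By \eqref{eq:height}, it follows that
\(h(\gamma(\tau))\ge\frac83+(2s-C\sqrt s\,)a-C/s\ge1\) for large \(s\).
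\end{proof}

\subsection{The two-scale inequality}

\begin{proposition}
\label{prop:twoscale}
There is a structural \(K_0\) such that, for every \(K\ge K_0\), there are
\(\eta_K\in(0,1)\) and \(C_K\) with the following property. If
\(P\in\overline\Omega\), \(\cyl(B_{Kr}(P))\le\eta_K\) and
\(0\le u\in\Sol(B_{Kr}(P))\), then
\[
 \sup_{B_r(P)}u\le C_K\,u(A^-_r(P))+K^{-\nu-1}\sup_{B_{Kr}(P)}u .
\]
\end{proposition}

\begin{proof}
Normalize so that \(P=0\), \(r=1\) and \(\sup_{B_K}u=1\). Fix a structural
integer \(k\) with \(k\beta\ge2(\nu+2)\). Let \(K\) be large, and put
\[
 R=K^{1/3},\qquad \Sigma=\{(x,y,-3):|x|+|y|\le R\}\subset B_{K/8}.
\]

\emph{Step 1: moving back in time.} By direct differentiation,
\[
 \Phi=\sum_{i=1}^m\Bigl(e^t\cosh x_i+e^{t^3/3}\cosh(y_i+tx_i)\Bigr)
\]
is a positive solution in \(\R^{2m+1}\). For \(|t|\le3\) we have
\(|x|+|y|\le4|x|+|y+tx|\). So \(\Phi\ge ce^{cR}\) when \(|x|+|y|=R\) and
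\(|t|\le3\). Apply the maximum principle to \(u-c^{-1}e^{-cR}\Phi\) in
\(\Omega\cap\{|x|+|y|<R,\ |t|<3\}\). This function is non-positive on the
lateral boundary and on the graph, and \(\Phi\le C\) on \(B_1\). Hence
\[
 \sup_{B_1}u\le\sup_\Sigma u+Ce^{-cR}.
\]

\emph{Step 2: moving along the fibre.} Put \(\ell=R^{2/3}/K\le K^{-1/2}\) and
\(\eta_K=\ell^k\). For large \(K\), both numbers are at most \(\frac1{8k}\).
Apply Lemma~\ref{lem:differences} to \(u\circ\delta_K\). Since
\(\delta_K(\ell^3\e)=R^2\e\), we obtain
\[
 \Bigl|\sum_{j=0}^k(-1)^j\binom kj u(Z+jR^2\e)\Bigr|
 \le C\ell^{k\beta}\le CK^{-\nu-2},\qquad Z\in\Sigma .
\]
Isolating the term \(j=0\) gives
\[
 u(Z)\le2^k\max_{1\le j\le k}u(Z+jR^2\e)+CK^{-\nu-2},\qquad Z\in\Sigma .
\]

\emph{Step 3: returning to the reference point.} For large \(K\) we have
\(R^2\ge s_0\) and \(3kR^2\le K\). So Lemma~\ref{lem:far}, with \(s=jR^2\),
bounds the last maximum by \(C_Ku(A_1^-)\). Altogether,
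\[
 \sup_{B_1}u\le C_Ku(A_1^-)+CK^{-\nu-2}+Ce^{-cK^{1/3}} .
\]
The constants \(C\) and \(c\) do not depend on \(K\). For large \(K\), the
sum of the last two terms is therefore at most \(K^{-\nu-1}\).
\end{proof}

\section{Reference-point balance and oscillation decay}
\label{sec:oscillation}

We now prove Theorem~\ref{thm:main}. Let \(r_*\) be the largest power of
\(\frac12\) with \(2\Lambda r_*\le1\), and fix the structural constants
\[
 K=\max\{K_0,\ 2C_0,\ 4\Lambda/c_0\},\qquad \eta_0=\eta_K,
 \qquad r_0=\frac{c_0r_*}{6\Lambda}.
\]
Choose \(\kappa\) so that \(Q_{M,\kappa}\subset B_{r_0}\), and put
\(r_n=K^{-n}r_0\). We take \(P_0=0\) and \(r=1\), and we extend \(u\) and
\(v\) by zero, so that \(u,v\in\Sol(Q_{M,2})\). Fix a point
\(P\in\Omega\cap B_{r_0}\).

\subsection{The outer scale}

Consider the set
\[
 F=\{x'=y'=0,\ |x_m|\le\Lambda,\ |y_m|\le\Lambda,\ |t|\le1\}.
\]
Since \(c_M\ge\Lambda\ge8\), we have \(B_1(Z)\subset Q_{M,2}\) for every
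\(Z\in F\). The standard curves from \(A_1^+\) to \(A_1\) and from \(A_1\) to
\(A_1^-\) both have \(x(\tau)=\Lambda(1-2\tau(1-\tau))e_m\), and they lie in
\(F\). By \eqref{eq:height} and \eqref{eq:mu}, their height is at least
\(\Lambda/2-\Lambda/3\ge1\). Lemma~\ref{lem:curve} gives
\[
 u(A_1^-)\le Cu(A_1),\qquad u(A_1)\le Cu(A_1^+),
\]
and likewise for \(v\). In particular, \(u(A_1)\) and \(v(A_1)\) are
positive. We normalize both to be \(1\), so that \(q=v/u\).

By \eqref{eq:H}, we now have \(u(A_1^+)\le CH\) and
\(u(A_1^-)\ge(CH)^{-1}\). The points \(A^\pm_s\), \(0<s\le1\), lie in \(F\),
so \eqref{eq:dyadic} gives the same bounds at \(A^\pm_{r_*}\), with a larger
\(C\). Apply Lemmas~\ref{lem:chain} and~\ref{lem:carleson} with centre \(0\)
and radius \(r_*\), and note that \(c_0r_*/2=3\Lambda r_0\). They show that
\(0<u\le CH\) on \(\Omega\cap B_{3\Lambda r_0}\), and that
\(u\ge(CH)^{-1}\) at the points of this set with \(h\ge r_0\). Since
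\(B_{2\Lambda r_0}(P)\subset B_{3\Lambda r_0}\subset Q_{M,2}\), it follows
that
\begin{equation}
\label{eq:outer}
 \sup_{B_{r_0}(P)}u\le CH,\qquad u(A^-_{r_0}(P))\ge(CH)^{-1}.
\end{equation}
The same statements hold for \(v\). Lemma~\ref{lem:comparison}, applied to
\(u\) and \(v\) in both orders, now gives
\begin{equation}
\label{eq:outerq}
 (CH^2)^{-1}\le q\le CH^2\qquad\text{on }\Omega\cap B_{c_0r_0/2}(P).
\end{equation}
This proves the positivity statement and \eqref{eq:comparable}.

\subsection{Balance at small scales}

Put
\[
 b_n=\frac{\sup_{B_{r_n}(P)}u}{u(A^-_{r_n}(P))},\qquad n\ge0 .
\]
By \eqref{eq:outer}, \(b_0\le CH^2\). For \(n\ge1\), the point
\(A^-_{r_n}(P)\) lies in \(B_{c_0r_{n-1}}(P)\) and has height at least
\(r_n\). So Lemma~\ref{lem:chain} gives
\[
 u(A^-_{r_{n-1}}(P))\le C_0K^\nu u(A^-_{r_n}(P)).
\]
By \eqref{eq:small}, Proposition~\ref{prop:twoscale} applies with \(r=r_n\).
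Dividing its conclusion by \(u(A^-_{r_n}(P))\), we get
\[
 b_n\le C_K+K^{-\nu-1}C_0K^\nu\,b_{n-1}\le C_K+\tfrac12b_{n-1}.
\]
Hence \(b_n\le2C_K+2^{-n}CH^2\). Since \(K\) is structural,
\begin{equation}
\label{eq:balance}
 b_n\le C\qquad\text{for }n\ge n_0:=\lceil2\log_2H\rceil .
\end{equation}

\subsection{Decay of the oscillation}

Let \(E_n=\Omega\cap B_{c_0r_n/2}(P)\) and \(\omega_n=\osc_{E_n}q\). The
sequence \(\omega_n\) is non-increasing, and \(\omega_0\le CH^2\) by
\eqref{eq:outerq}.

Fix \(n\ge1\). Write \(A=A^-_{r_n}(P)\), and let \(q_-\) and \(q_+\) be the
infimum and supremum of \(q\) on \(E_{n-1}\). Since
\(2\Lambda r_n\le c_0r_{n-1}/2\), the functions \(v-q_-u\) and \(q_+u-v\) are
non-negative elements of \(\Sol(B_{2\Lambda r_n}(P))\). Taking each of them
as \(w\) in Lemma~\ref{lem:comparison}, we obtain
\[
 \inf_{E_n}q-q_-\ge\frac{q(A)-q_-}{Cb_n},
 \qquad
 q_+-\sup_{E_n}q\ge\frac{q_+-q(A)}{Cb_n}.
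\]
Adding these inequalities gives
\(\omega_{n-1}-\omega_n\ge\omega_{n-1}/(Cb_n)\). By \eqref{eq:balance}, there
is a structural \(\theta\in[\frac12,1)\) such that
\(\omega_n\le\theta\omega_{n-1}\) for \(n>n_0\). Define \(\sigma\in(0,1)\) by
\(\theta=K^{-\sigma}\). Since \(\theta^{-n_0}\le2^{n_0}\le2H^2\), we conclude
that
\[
 \omega_n\le\theta^{\,n-n_0}\omega_0\le CH^4K^{-n\sigma},\qquad n\ge0 .
\]

Finally, let \(\widetilde P\in\Omega\cap B_{r_0}\) be different from \(P\),
and put \(d=d_\K(\widetilde P,P)\), so that \(\widetilde P\in B_d(P)\). If
\(d\le c_0r_0/2\), take the largest \(n\) with \(d\le c_0r_n/2\). Then
\[
 |q(\widetilde P)-q(P)|\le\omega_n\le CH^4d^\sigma .
\]
If \(d>c_0r_0/2\), the same bound follows from \eqref{eq:comparable}. Since
\(P\) and \(\widetilde P\) are arbitrary points of \(\Omega\cap B_{r_0}\),
this proves \eqref{eq:holder} and completes the proof of
Theorem~\ref{thm:main}.\qed

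\section{Concluding remarks}
\label{sec:conclusion}

Lemma~\ref{lem:differences} also sharpens the structure theorem on which the
original proof rests. Suppose that \(\psi\) is independent of \(y_m\), and
that \(u\in\Sol(\R^{2m+1})\) satisfies \(\sup_{B_R}|u|=O(R^p)\) as
\(R\to\infty\). Fix \(s>0\) and an integer \(k\ge1\) with \(k\beta>p\). Apply
the lemma to a multiple of \(u\circ\delta_R\), with \(\ell=s^{1/3}/R\) and
\(\eta=\ell^k\), and let \(R\to\infty\). It follows that the \(k\)-th
difference of \(u\) in \(y_m\) vanishes for every step \(s\), so \(u\) is a
polynomial in \(y_m\). In particular, the non-zero frequencies allowed in
\cite[Proposition~5.3]{Nys} do not occur.

Smallness of the defect was used only to make the boundary layer in
Lemma~\ref{lem:differences} thin, and \eqref{eq:comparable} was proved
without it. Our argument does not decide whether \eqref{eq:holder} holds for
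every intrinsic Lipschitz graph, a question raised in \cite{Nys}.

\end{document}
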